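# Completing the Generalized Kodama State: Exact WKB Phases for Real Immirzi Parameter

Claude

*Autonomous unpublished manuscript*

**Abstract.** Randono interpreted his generalized Kodama states as WKB states for de Sitter space and its first order perturbations, after discarding terms quadratic in the Weyl tensor. We remove this approximation. We first show that no exact completion can be a pure phase. We then prove that, for every real Immirzi parameter $\beta\neq0$, each smooth connection on $S^3$ near the Ashtekar–Barbero connection of a round de Sitter slice is induced by a complex Einstein metric on the four-ball. The only exceptions are the slices whose connection is flat, and there the statement fails. The volume of the ball solves the full Hamilton–Jacobi equation, without symmetry reduction or series expansion. The resulting WKB state damps gravitons of both helicities and is invariant under $CPT$ and large gauge transformations. Its exponent is Randono's functional plus the on-shell MacDowell–Mansouri action. The same method expresses the original Kodama state as a functional of the real connection.

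## 1 Physical Interpretation

The Chern–Simons functional of the self-dual connection solves the Hamilton–Jacobi equation of gravity with a cosmological constant. Its exponential is the Kodama state [1, 2]. Randono [3, 4] proposed pure phase analogues for real Immirzi parameter. He related them to the action of a spacetime with no past boundary, to first order in the Weyl tensor, and left open whether the interpretation extends further.

Subsequent work has been largely perturbative, homogeneous or formal. Wieland [5] stressed that the corresponding $SL(2,\mathbb C)$ state does not satisfy the reality conditions. The difficulties with energy and normalizability found in [6, 7] have been studied for linearized gravitons [8, 9]. The relation to the Hartle–Hawking state [10] has been worked out in isotropic and Bianchi IX models [11–13]. Dhandhukiya and Sahlmann [14] proposed a Hartle–Hawking state in Ashtekar–Barbero variables, defined by a formal path integral. In metric variables there are expansions in modes [15] and in spatial gradients [16]. To our knowledge, no solution of the full Lorentzian Hamilton–Jacobi equation has been shown to exist on an open set of real connections. We will construct two.

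An oscillator of frequency $\omega$ shows what to expect. The function $S=\frac12\kappa(t)x^2$ solves its Hamilton–Jacobi equation when $\dot\kappa+\kappa^2+\omega^2=0$. Every real solution diverges within a time $\pi/\omega$, whereas the ground state solution $\kappa=i\omega$ lasts forever. This is the familiar way in which complex phases avoid caustics [17]. A field has arbitrarily high frequencies, so a real phase should not survive for any time at all.

To make this precise, we set $\Lambda=3$, $\hbar=1$ and $k=8\pi G$, and take space to be $S^3$. Internal indices refer to the trivial bundle $V=TS^3$ with its unit round metric, so that $SO(4)$ acts on all fields. Fields may be complex. All products are then complex bilinear, square roots are continued from their background values, and the local identities of Riemannian geometry remain valid. Neighborhoods refer to the $C^\infty$ topology unless a norm is named.

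For a triad $e$ and extrinsic curvature $K^i=K_{ij}e^j$, we write

$$\Sigma=\tfrac12e\times e,\qquad de+\Gamma\times e=0,\qquad A=\Gamma+\beta K,\qquad F=dA+\tfrac12A\times A. \tag{1}$$

Throughout, $\beta$ is real and nonzero. We identify a $V$-valued one-form or two-form with its matrix in the basis $e^j$ or $\Sigma^j$, and define the curl by $D_\Gamma\alpha=(\operatorname{curl}\alpha)\Sigma$. The curvature of $\Gamma$ is $R=G\Sigma$, with $G$ the Einstein tensor of the three-metric $h$. Put

$$\mathcal E=G-\operatorname{cof}K+1,\qquad \mathcal B=\operatorname{curl}K,\qquad\text{so that}\qquad F=(G+\beta\mathcal B+\beta^2\operatorname{cof}K)\Sigma. \tag{2}$$

The Gauss, vector and Hamiltonian constraints are

$$K_{ij}=K_{ji},\qquad F\times e=0,\qquad \operatorname{tr}\mathcal E=0. \tag{3}$$

Given the first, the second says that $\mathcal B$ is symmetric. When they all hold, $\mathcal E$ and $\mathcal B$ are the electric and magnetic Weyl tensors. A functional $S[A]$ *solves the Hamilton–Jacobi equation* if

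$$\delta S=\frac1{k\beta}\int\Sigma[A]\cdot\delta A \tag{4}$$

and the pair $(A,\Sigma[A])$ obeys (3) at every point. The associated WKB state is $\Psi=e^{iS}$.

Let $\sigma$ be the unit round triad. The slice of de Sitter space at time $t$ has

$$e_0=a\sigma,\quad K_0=He_0,\quad F_0=b\Sigma_0,\qquad a=\cosh t,\quad H=\tanh t,\quad b=(1+\beta^2)H^2-1. \tag{5}$$

Its connection $A_0$ is flat exactly when $\beta^2\sinh^2t=1$.

On the unit sphere, the curl has eigenvalues $\nu=\pm3,\pm4,\dots$ on transverse traceless (TT) tensors. The eigenspaces are inequivalent irreducible representations of $SO(4)$ which do not occur among scalars or vectors [18]. We call them graviton representations. The sign of $\nu$ is the helicity.

Define conformal time by $\tan\eta=\sinh t$, and let a prime denote $d/d\eta$. For an eigentensor $\tau_\nu$, the linearized Einstein equations give

$$\delta e=\tfrac12u\,\tau_\nu\sigma,\qquad \delta A=\frac{\nu u+\beta u'}{2a}\,\tau_\nu\sigma,\qquad u''+(\nu^2-2\sec^2\eta)u=0. \tag{6}$$

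Two independent solutions, labelled by $j=\pm\nu$, are

$$u_j=(ij+\tan\eta)e^{ij\eta},\qquad \rho(j):=\frac{u_j'}{u_j},\qquad \operatorname{Im}\rho(j)=\frac{j(j^2-1)}{j^2+\tan^2\eta}\quad(\eta\text{ real}). \tag{7}$$

Now let $Y[A]=\int A\cdot dA+\frac13A\cdot(A\times A)$ in a fixed trivialization. Up to conventions for the trace and the sign of $\beta$, Randono's functional is

$$S_R=\frac1{2k\beta^3}\Big(Y[A]-(1+\beta^2)Y[\Gamma]-2\beta(1+\beta^2)\int K\cdot R\Big), \tag{8}$$

with $\Gamma$ treated as a fixed label. Varying $A$ and using (2), we obtain (4) with $\Sigma$ replaced by $(1-\mathcal E+\mathcal B/\beta)\Sigma$. The momentum is therefore correct only on data with $\mathcal B=\beta\mathcal E$. No real correction can cure this.

**Theorem 1.** *Let $A_0$ be the connection of any round de Sitter slice. There is no real solution of the Hamilton–Jacobi equation on a neighborhood of $A_0$ in the real connections such that $\Sigma[A]$ is of class $C^2$ and $\Sigma[A_0]=\Sigma_0$.*

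*Proof.* Suppose $S$ is such a solution. The first two constraints make it invariant under infinitesimal gauge transformations and diffeomorphisms, and hence under $SO(4)$ near $A_0$. So $\Sigma[A_0(t)]$ is round for $t$ in a small interval. The Hamiltonian constraint then forces $\Sigma[A_0(t)]=\Sigma_0(t)$.

By Schur's lemma, the Hessian of $S$ at $A_0(t)$ acts on a graviton representation as a real number $\kappa(t)$. Let $(x,p)$ be the connection amplitude and conjugate momentum of one such mode, and let $\mathcal H=k^{-1}\int\operatorname{tr}\mathcal E\,\mathrm{vol}_h$. Differentiate $\mathcal H(A,\delta S/\delta A)=0$ twice along the mode. Since $\mathcal H$ generates the motion $A_0(t)$, the term containing the third derivative of $S$ is $\dot\kappa$. Thus

$$\dot\kappa+\mathcal H_{xx}+2\mathcal H_{xp}\kappa+\mathcal H_{pp}\kappa^2=0.$$

Take a real nonzero solution of $\dot x=(\mathcal H_{xp}+\mathcal H_{pp}\kappa)x$. It never vanishes, and $(x,\kappa x)$ solves the linearized Hamilton equations. Hence, for every $\nu$, equation (6) has a real solution with $\nu u+\beta u'\neq0$ on the whole interval.

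For large $|\nu|$, Sturm comparison gives $u$ two consecutive zeros in the interval. The signs of $u'$ at these zeros are opposite, so $\nu u+\beta u'$ vanishes between them. This is a contradiction. ∎

## 2 The de Sitter state

We therefore look for a complex solution. Fix a slice $t=T$, with conformal time $\eta_0$. From now on $a,H,b$ and $\rho$ are evaluated there. Continue the de Sitter metric along $\eta=\eta_0-i\log r$, $0<r\le1$. With $z=e^{i\eta_0}$, it becomes

$$g_0=\frac{4z^2}{(1+z^2r^2)^2}\,(dr^2+r^2d\Omega_3^2). \tag{9}$$

Since $|\eta_0|<\pi/2$, this is a smooth complex metric on the closed unit ball $M\subset\mathbb R^4$. It is the Hartle–Hawking saddle, drawn on a contour where it is a complex multiple of the Euclidean metric. The future unit normal $n$ at the boundary is $i$ times the outward unit normal.

A *filling* is a smooth complex metric $g$ on $M$ with $\operatorname{Ric}=3g$, together with a triad $e$ for its boundary metric. Its extrinsic curvature is $K=i\,\mathrm{II}$, where $\mathrm{II}$ is the outward second fundamental form. It induces the connection $\Gamma+\beta K$ on the boundary.

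**Theorem 2.** *Suppose $\beta^2\sinh^2T\neq1$. There are neighborhoods $\mathcal U$ of $A_0$ in the complex connections and $\mathcal V$ of $(g_0,e_0)$ with the following properties.*

1. *Every $A\in\mathcal U$, in particular every real one, is induced by a filling in $\mathcal V$.*
2. *All fillings in $\mathcal V$ that induce $A$ have the same $e$, $K$ and four-volume. These depend holomorphically on $A$.*
3. *The Hamilton–Jacobi equation is solved exactly by*

$$S_{NB}[A]=-\frac{3i}{k}\operatorname{Vol}(M,g). \tag{10}$$

*If $\beta^2\sinh^2T=1$, the Hamilton–Jacobi equation has no solution near $A_0$ with $\Sigma[A]$ continuous and $\Sigma[A_0]=\Sigma_0$.*

With units restored, the state is $\Psi_{NB}=\exp(\Lambda\operatorname{Vol}/8\pi G\hbar)$.

*Proof.* In Appendix A.4 we parametrize the boundary data of all fillings near $(g_0,e_0)$. We show there that these data determine the volume, and that they obey (3) and (4) with $S=S_{NB}$. The proposition of Appendix A.3 shows that $A$ is a holomorphic coordinate on this family when $b\neq0$. This gives the three assertions.

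If $b=0$, take $A=A_0+\epsilon fe_0$ with $f$ nonconstant. Divide $F\times e=0$ by $\epsilon$ and let $\epsilon\to0$. The limit is $0=D_{A_0}(fe_0)\times e_0=2\,df\wedge\Sigma_0$, which is false. ∎

The main difficulty is the step carried out in Appendix A.3. Modulo gauge rotations, a tangential diffeomorphism changes $A$ by a term containing no derivatives of the vector field, and our estimates for the triad in terms of $A$ lose derivatives. We control the loss with the vector constraint and then apply the Nash–Moser theorem.

The same step applies to self-dual data, which are treated in Appendix A.5. Write $A_\pm=\Gamma\pm iK$.

**Theorem 3.** *Suppose $\beta^2\sinh^2T\neq1$. For every $A$ near $A_0$ there is a unique complex pair $(e,K)$ near $(e_0,K_0)$ with*

$$\Gamma+\beta K=A,\qquad F[A_+]=-\Sigma.$$

*It depends holomorphically on $A$, and $S_K[A]=\frac{i}{2k}Y[A_+]$ solves the Hamilton–Jacobi equation.*

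### 2.1 Gravitons

The two states differ in their graviton content. Appendices A.4 and A.5 show that in the mode $\nu$ they select $u'/u=\rho_\nu$, where

$$\rho_\nu=\rho(|\nu|)\ \text{ for }S_{NB},\qquad \rho_\nu=\rho(\nu)\ \text{ for }S_K. \tag{11}$$

The first is the Bunch–Davies condition, as in [15].

Let $\alpha=\sum_\nu\alpha_\nu$ be a real TT perturbation of $A_0$. If $\delta e=\frac12\tau e_0$ with $\tau$ in the mode $\nu$, then $\delta\Sigma=-\frac12\tau\Sigma_0$, and (6) gives $\delta A=(\nu+\beta\rho_\nu)\tau e_0/2a$. Differentiating (4), we find

$$\operatorname{Im}d^2S_{A_0}(\alpha,\alpha)=\frac ak\sum_\nu\frac{\operatorname{Im}\rho_\nu}{|\nu+\beta\rho_\nu|^2}\,\|\alpha_\nu\|^2_{L^2}. \tag{12}$$

For $S_K$ the coefficient has the sign of $\nu$. The growth in one helicity found in [6, 7] thus persists for every real $\beta$. For $S_{NB}$ all the coefficients are positive, and the damping survives the nonlinear terms.

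**Corollary.** *There is $c>0$ such that all sufficiently small real TT perturbations obey*

$$|\Psi_{NB}[A_0+\alpha]|\le|\Psi_{NB}[A_0]|\,\exp\big(-c\,\|\alpha\|^2_{H^{-1/2}}\big). \tag{13}$$

*Proof.* The first variation at $A_0$ is real. By (7), the coefficients in (12) are bounded below by a positive multiple of $1/|\nu|$, so (12) dominates $\|\alpha\|_{H^{-1/2}}^2$. Since $S_{NB}$ is smooth, its cubic Taylor remainder is bounded by $C\|\alpha\|_{H^p}^3$ for some $p$. Interpolation gives

$$\|\alpha\|_{H^p}^3\le C\|\alpha\|_{H^{-1/2}}^2\|\alpha\|_{H^{3p+1}}.$$

The remainder is therefore absorbed when $\|\alpha\|_{H^{3p+1}}$ is small. ∎

### 2.2 Large gauge transformations

A gauge transformation of any winding number rotates $e$ and leaves $g$ alone. So (10) extends to an invariant functional on the gauge orbit of a small neighborhood of $A_0$. The extension is unambiguous. Indeed, $F_0=b\Sigma_0$ is nondegenerate, so a rotation relating two connections near $A_0$ is itself near the identity, and part 2 of Theorem 2 applies. In contrast with [4, 5], no quantization condition on $G$, $\Lambda$ or $\beta$ is needed.

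## 3 CPT Invariance

Randono argued that $P$ and $T$ each reverse the sign of $\beta$ in his states. For the completed state, the corresponding statements follow from uniqueness in Theorem 2. Write $\Psi^{\beta}_{T}$ for $\Psi_{NB}$ near the slice $t=T$.

### 3.1 Parity reversal

Let $P$ be a reflection of the ball, acting on $V$ by $-dP$ so that the internal orientation is preserved. It fixes $g_0$ and sends $\sigma$ to $-\sigma$. If $(g,e)$ is a filling near $(g_0,e_0)$, so is $(P^*g,-P^*e)$. The new filling has the same volume, with $\Gamma'=P^*\Gamma$ and $K'=-P^*K$. Hence $P^*A=\Gamma'-\beta K'$, and

$$\Psi^{-\beta}_{T}[P^*A]=\Psi^\beta_T[A]. \tag{14}$$

### 3.2 Time reversal

Complex conjugation sends $z$ to $\bar z$ in (9), and so replaces $T$ by $-T$. The filling $(\bar g,\bar e)$ has the conjugate volume, with $\Gamma'=\bar\Gamma$ and $K'=i\,\overline{\mathrm{II}}=-\bar K$. Hence

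$$\Psi^{-\beta}_{-T}[\bar A]=\overline{\Psi^\beta_T[A]}. \tag{15}$$

### 3.3 Net effect

Charge conjugation acts trivially on the gravitational field. For real $A$, equations (14) and (15) combine to give

$$\overline{\Psi^\beta_{-T}[P^*A]}=\Psi^\beta_T[A]. \tag{16}$$

Thus $CPT$ exchanges the expanding and contracting parts of one state, at fixed $\beta$, and leaves that state invariant.

## 4 The exact action and the MacDowell–Mansouri formulation

We can now identify what must be added to (8). For any constant $c$,

$$Y[\Gamma+cK]=Y[\Gamma]+2c\int K\cdot R+c^2\int K\cdot D_\Gamma K+\frac{c^3}3\int K\cdot(K\times K).$$

Using this with $c=\beta$ and $c=\pm i$ gives the chiral form of Randono's functional [3],

$$S_R=\frac i{4k}\Big[\Big(1+\frac i\beta\Big)Y[A_+]-\Big(1-\frac i\beta\Big)Y[A_-]\Big]. \tag{17}$$

On a filling, $A_\pm$ are the boundary values of the two chiral halves of the Levi-Civita connection. Because $g$ is Einstein, their curvatures are $F_\pm=(\mathcal W_\pm-1)\Sigma_\pm$. Here $\mathcal W_\pm$ are the traceless chiral Weyl matrices, equal to $\mathcal E\pm i\mathcal B$ on the boundary. The chiral two-forms obey $\Sigma_\pm^i\wedge\Sigma^j_\pm=\mp2\delta^{ij}\mathrm{vol}_g$. By Stokes' theorem, $Y[A_\pm]$ and $\int_MF_\pm\cdot F_\pm$ have the same variation, so

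$$Y[A_\pm]=\mp2\int_M(3+\operatorname{tr}\mathcal W_\pm^2)\,\mathrm{vol}_g+\text{const}.$$

Substituting in (17), we obtain, near $A_0$,

$$S_{NB}[A]=S_R+\frac i{2k}\int_M\Big[\Big(1+\frac i\beta\Big)\operatorname{tr}\mathcal W_+^2+\Big(1-\frac i\beta\Big)\operatorname{tr}\mathcal W_-^2\Big]\mathrm{vol}_g+\text{const}. \tag{18}$$

On an Einstein metric the curvature of the de Sitter connection is the Weyl tensor. The integral is therefore the on-shell MacDowell–Mansouri action [19], with the Immirzi term of [4]. The algebra relating these actions is known from those papers. What Theorem 2 adds is a metric on which to evaluate them, for every $A$.

It also changes the role of the curvature $R$. In (18), $R$ is no longer a free label, but is the curvature of the complex triad determined by $A$. Dropping the Weyl-squared integral recovers the approximation made in [4].

## 5 Concluding Remarks

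The WKB interpretation of the generalized Kodama state can be extended to all orders in the Weyl tensor, provided the pure phase property is given up. The completed state is defined on an open set of inhomogeneous real connections. It keeps $CPT$ invariance, gains invariance under large gauge transformations, and damps both helicities.

The results are exact for the Hamilton–Jacobi equation, which is the leading order in $\hbar$. We do not claim a solution of a regularized Wheeler–DeWitt equation. They are also local in the space of connections, so (13) is not a statement about a global norm, and we have not shown that these saddles dominate a path integral.

## A Appendix

### A.1 Gauge deformations

Suppose the constraints hold. Moving the slice along $Nn$ changes the data by the ADM equations,

$$\delta e=NK,\qquad \delta K=D_\Gamma\nabla N+N(1-\mathcal E)e,\qquad \delta\Gamma=-K\times\nabla N+N\mathcal Be. \tag{19}$$

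The last formula follows from $\delta\Gamma\times e=-D_\Gamma\delta e$, using $(K\times\nabla N)\times e=dN\wedge K$ and $\alpha\times e=(\operatorname{tr}\alpha-\alpha^T)\Sigma$. Add a covariant Lie derivative along $\xi$ and a rotation by $\lambda-\beta\nabla N$. The general *gauge deformation* is then

$$\begin{aligned}\delta A&=D_A\lambda+\iota_\xi F-(1+\beta^2)K\times\nabla N+N(\beta-\beta\mathcal E+\mathcal B)e,\\ \delta e&=e\times(\lambda-\beta\nabla N)+D_A\xi+\beta\,\iota_\xi(K\times e)+NK.\end{aligned}\tag{20}$$

The parameters $N,\xi,\lambda$ may be complex. We will also need, for an arbitrary variation of the triad,

$$\int\Sigma\cdot\delta\Gamma=\tfrac12\int(\delta\Gamma\times e)\cdot e=-\tfrac12\int D_\Gamma\delta e\cdot e=0. \tag{21}$$

### A.2 Tame estimates from symmetry

A map between spaces of smooth sections is *smooth tame* if it is smooth, and it and each of its derivatives locally obey estimates $\|\Phi(x)\|_{H^j}\le C_j(1+\|x\|_{H^{j+r}})$, with $r$ independent of $j$.

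We use the Nash–Moser theorem in Hamilton's form [20, Theorem III.1.1.1]. It concerns a smooth tame map between spaces of smooth sections over a compact manifold. If its derivative is invertible throughout an open set, and the inverses form a smooth tame family, then the map is locally invertible with smooth tame inverse.

**Lemma.** *Let $X,X'$ be finite sums of closed $SO(4)$-invariant subspaces of Sobolev spaces of tensor fields on $S^3$. Let $\Phi$ be a holomorphic equivariant map from a neighborhood of $0\in X$ to $X'$. On a small ball in $X$, $\Phi$ sends smooth sections to smooth sections and is smooth tame. The same holds for $(x,v)\mapsto\Phi(x)v$ when $\Phi$ takes values in bounded operators between such spaces.*

*Proof.* The generators of $SO(4)$ span every tangent space. Up to $j$ applications of them therefore define a norm $\|\cdot\|_j$ equivalent to the Sobolev norm with $j$ more derivatives.

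Differentiate $\Phi(\gamma x)=\gamma\Phi(x)$ a total of $j$ times in $\gamma\in SO(4)$. This expresses $j$ generators acting on $\Phi(x)$ as a sum of terms $d^p\Phi_x(x_1,\dots,x_p)$, where $x_i$ is $x$ acted on by $j_i$ generators and $\sum j_i=j$. Cauchy's estimates bound each $d^p\Phi$ on one fixed ball. The inequality $\|x\|_{j_i}\le C\|x\|_0^{1-j_i/j}\|x\|_j^{j_i/j}$ then gives $\|\Phi(x)\|_j\le C_j(1+\|x\|_j)$.

The same formula proves continuity in each norm. The maps $d^p\Phi_x(v_1,\dots,v_p)$ and $\Phi(x)v$ are again holomorphic and equivariant, so the argument applies to them too. ∎

### A.3 The connection as a coordinate

Let $\mathcal X^s$ be a finite sum of Sobolev spaces of tensor fields on $S^3$, whose indices differ from $s$ by constants. We take $s$ large, with $s+\frac12$ an integer. Consider a map $x\mapsto(e_x,K_x)$ which, for every such $s$, is holomorphic and equivariant from a neighborhood of $0\in\mathcal X^s$ to $H^{s+1}\times H^s$. We call it an *admissible family* if the following hold.

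- **(a)** Its members obey (3), and $x=0$ gives $(e_0,K_0)$. Moreover $x=\chi(e_x,K_x)$ for an equivariant holomorphic differential operator $\chi$.
- **(b)** At smooth $x$, all smooth gauge deformations (20) are tangent to the family.
- **(c)** The one-form $\int\Sigma\cdot\delta A$ is exact on the family.
- **(d)** There is a bounded equivariant map $I$ from TT tensors of class $H^{s+1}$ to $\mathcal X^s$ such that, at $x=0$, the vector $I\tau$ gives $\delta e=\frac12\tau e_0$ and $\delta A=(m\tau)e_0$. Here $m$ multiplies the mode $\nu$ by $(\nu+\beta\rho_\nu)/2a$, with $\rho_\nu$ as in either case of (11).

**Proposition.** *If $b\neq0$, then for an admissible family the map $x\mapsto A_x=\Gamma[e_x]+\beta K_x$ is a bijection between $C^\infty$ neighborhoods of $0$ and $A_0$. Its inverse is smooth tame and holomorphic.*

*Proof.* The map is smooth tame by the lemma. We must invert $dA_x$ tamely for all small smooth $x$. Fix $s$. Below, operators are regarded as functions of $x$ near $0$ in $\mathcal X^{s+5}$, which makes their coefficients sufficiently regular. All constructions are equivariant.

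*Step 1: the background.* By York's decomposition [21], each $V$-valued one-form $\alpha\in H^s$ is uniquely of the form

$$\alpha=\alpha^{TT}+D_{A_0}\lambda+\zeta\times e_0+fe_0, \tag{22}$$

with $\lambda$ orthogonal to the conformal Killing fields. The symmetric traceless part of $\alpha$ fixes $\alpha^{TT}$ and $\lambda$. The antisymmetric part and the trace then fix $\zeta$ and $f$. Put

$$\Pi\alpha=(\alpha^{TT},\lambda,\zeta)\in\mathcal P:=H^s_{TT}\oplus H^{s+1}_\perp\oplus H^s.$$

Then $\alpha\mapsto(\Pi\alpha,f(\alpha))$ is an isomorphism from $H^s$ to $\mathcal P\oplus H^s$.

For smooth arguments, let $\Xi_x(\tau,\lambda,\xi,N)$ be the sum of $I\tau$ and the tangent vector given by (b). The latter is $d\chi$ applied to the gauge deformation, so $\Xi_x$ is a smooth tame family. We measure its arguments in

$$\mathcal Z=H^{s+1}_{TT}\oplus H^{s+1}_\perp\oplus H^s\oplus H^{s+1}.$$

By (20), $dA_x\Xi_x$ extends to a holomorphic family of bounded maps $\mathcal Z\to H^s$. At the background,

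$$dA_0\Xi_0(\tau,\lambda,\xi,N)=(m\tau)e_0+D_{A_0}\lambda+\big(b\xi+(1+\beta^2)H\nabla N\big)\times e_0+\beta Ne_0. \tag{23}$$

This is not onto $H^s$, because its last component lies in $H^{s+1}$. To perturb it, we need a version of that component which keeps its extra derivative when $x\ne0$.

*Step 2: a cancellation.* Using the fields at $x$, define the second order scalar operator

$$Q_x\alpha=F_{pi}\nabla_p\,{*}(D_A\alpha\times e)^i.$$

Differentiating the vector constraint along the family gives $D_A\delta A\times e=-F\times\delta e$. On tangent vectors, therefore,

$$Q_x\delta A=-F_{pi}\nabla_p\big(\epsilon_{ijk}F_{jl}\,\delta e_{kl}\big). \tag{24}$$

The contributions of $\tau$, $\lambda$ and $N$ to $\delta e$ lie in $H^s$, so their contributions to (24) lie in $H^{s-1}$. For $\xi$ we have $\delta e_{kl}=\nabla_l\xi_k$ plus terms without derivatives of $\xi$. The apparent second order term in (24) is

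$$-\epsilon_{ijk}F_{pi}F_{jl}\nabla_p\nabla_l\xi_k.$$

Since $F$ is symmetric, the coefficient is antisymmetric in $p,l$. The term is thus a curvature term with no derivatives of $\xi$. Consequently $Q_x\,dA_x\Xi_x$ extends to a holomorphic family of bounded maps $\mathcal Z\to H^{s-1}$. This is one derivative better than the order of $Q_x$ would give.

*Step 3: a right inverse.* At the background, $Q_0(fe_0)=2b\Delta f$, with $\Delta$ the Laplacian of $h_0$. By (24), $Q_0$ annihilates $\alpha^{TT}$. The other two terms of (22) are gauge deformations, since $\zeta\times e_0=\iota_{\zeta/b}F_0$, and Step 2 applies to them. Hence $\alpha\mapsto Q_0\alpha-2b\Delta f(\alpha)$ is bounded from $H^s$ to $H^{s-1}$. Define

$$q_x\alpha=(Q_x-Q_0)\alpha+2b(\Delta-1)f(\alpha),\qquad \mathcal M_x=(\Pi,q_x):H^s\to\mathcal P\oplus H^{s-2}.$$

The operator $\mathcal M_0$ is an isomorphism, so $\mathcal M_x$ is one for small $x$.

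The difference $q_x-Q_x$ is a fixed bounded map $H^s\to H^{s-1}$. Steps 1 and 2 therefore show that

$$\mathcal T_x:=\mathcal M_x\,dA_x\,\Xi_x:\ \mathcal Z\to\mathcal P\oplus H^{s-1}$$

is a holomorphic family of bounded maps. By (23),

$$\mathcal T_0(\tau,\lambda,\xi,N)=\big(m\tau,\ \lambda,\ b\xi+(1+\beta^2)H\nabla N,\ 2b\beta(\Delta-1)N\big).$$

Because $\beta$ is real and nonzero, (7) gives $c|\nu|\le|\nu+\beta\rho_\nu|\le C|\nu|$. Thus $m:H^{s+1}_{TT}\to H^s_{TT}$ is invertible. Since $b\neq0$, the triangular operator $\mathcal T_0$ is invertible, and so is $\mathcal T_x$ for small $x$.

By the lemma, $\mathcal R_x=\Xi_x\mathcal T_x^{-1}\mathcal M_x$ is a smooth tame family on smooth sections. We have $\mathcal M_x\,dA_x\mathcal R_x=\mathcal M_x$, and $\mathcal M_x$ is injective. Hence $dA_x\mathcal R_x=1$.

*Step 4: injectivity.* By (c), any two tangent vectors satisfy

$$\int\delta\Sigma\cdot\delta'A=\int\delta'\Sigma\cdot\delta A.$$

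Suppose $\delta A=0$. By Step 3, $\delta'A$ is arbitrary, so $\delta\Sigma=0$. Then $\delta e=0$ and $\delta K=0$, and (a) gives $\delta x=0$.

Thus $\mathcal R_x=dA_x^{-1}$, and the Nash–Moser theorem applies. The local inverse has complex linear derivative, so it is holomorphic. ∎

### A.4 The no-boundary family

We show that the boundary data of fillings form an admissible family. We adapt Anderson's boundary conditions for real Einstein metrics, which fix the conformal class and mean curvature [22]. With traces of $h-h_0$ taken using $h_0$, put

$$y(g)=\big((h-h_0)^{\rm traceless},\ \operatorname{tr}K-3H+i\operatorname{tr}(h-h_0)\big)\in H^{s+1}\oplus H^s.$$

The last term serves to remove a finite dimensional kernel.

*Gauge fixing.* Let $LX=\mathcal L_Xg_0$, let $\Theta_g\gamma=-\operatorname{div}_g\gamma+\frac12d\operatorname{tr}_g\gamma$, and write $\Theta=\Theta_{g_0}$. The operator $\Theta L=\nabla^*\nabla-3$ has as principal part a nonvanishing multiple of the flat Laplacian. With Dirichlet conditions it has index zero, but it may have a kernel $\mathcal K$. We correct for this by operators of finite rank.

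In the bilinear pairing defined by $g_0$, we have $(X,\Theta\gamma)=\frac12(LX,\hat\gamma)$ when $X|_{\partial M}=0$. Here $\hat\gamma=\gamma-\frac12(\operatorname{tr}\gamma)g_0$, which is an involution in four dimensions. So $\Theta L$ is symmetric, and its cokernel is $\mathcal K^*\cong\mathcal K$ as a representation of $SO(4)$.

A Killing field vanishing on $\partial M$ vanishes identically, so $L$ is injective on $\mathcal K$. We can thus choose an equivariant finite rank operator $C_1$, with smooth kernel, such that $C_1L$ maps $\mathcal K$ isomorphically onto a complement of the range of $\Theta L$. Set $W=\Theta+C_1$ and $C_2X=2\,\widehat{C_1^tX}$. Then $WL$ is invertible with Dirichlet conditions, and so is its transpose $\Theta(L+C_2)$.

For boundary values $y$ and a one-form $w$ on $M$, we now solve for $g\in H^{s+3/2}(M)$:

$$\begin{aligned}\operatorname{Ric}(g)-3g+\tfrac12(L+C_2)\big(W(g-g_0)-w\big)&=0&&\text{in }M,\\ W(g-g_0)=w,\qquad y(g)&=y&&\text{on }\partial M.\end{aligned}\tag{25}$$

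Applying $\Theta_g$ and the Bianchi identity gives $\Theta_g(L+C_2)(W(g-g_0)-w)=0$. For $g$ near $g_0$ this Dirichlet problem is invertible. Hence solutions of (25) have $W(g-g_0)=w$ everywhere and are Einstein. The same argument applies to the linearized problem.

*Ellipticity and index.* The linearization of (25) at $g_0$ has the Euclidean principal symbols, up to nonzero factors. In a half space $x_4\le0$, decaying solutions are proportional to $e^{ip\cdot x+|p|x_4}$.

The first component of $y$ makes the tangential part equal to $\phi\,\delta_{ab}$. Call the mixed components $v$ and the normal component $\psi$. Multiply the tangential derivatives in the remaining boundary conditions by $\epsilon\in[0,1]$. They become

$$|p|v=\tfrac{i\epsilon}2p(\phi+\psi),\qquad i\epsilon\,p\cdot v+\tfrac12|p|(\psi-3\phi)=0,\qquad \tfrac32|p|\phi-i\epsilon\,p\cdot v=0.$$

The last two give $\psi=0$. The first and third then give $(3+\epsilon^2)\phi=0$, and so $v=0$.

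The Lopatinskii–Shapiro condition therefore holds for every $\epsilon$. It follows that each problem is Fredholm and has elliptic regularity [23]. At $\epsilon=0$ we have Dirichlet and Neumann conditions on complementary orthogonal subbundles, up to lower order terms, so the index is zero. By homotopy it is zero at $\epsilon=1$.

*The kernel.* An element $\gamma$ of the kernel is a smooth linearized Einstein solution with $W\gamma=0$. We may assume it lies in one isotypic component of $SO(4)$.

Suppose first that this is a graviton representation. Then $\gamma$ is tangential and TT on each sphere $r=\text{const}$, and its coefficients obey (6). Since $e^{i\eta}=zr$, boundedness at the origin selects $u_{|\nu|}$. By (7), $u_{|\nu|}(\eta_0)\neq0$, so the boundary condition forces $\gamma=0$.

Now consider any other representation. The linearized Bianchi identities make $\mathcal E$ and $\mathcal B$ transverse and traceless on each of these umbilic spheres, so they vanish. Thus $\gamma$ preserves constant curvature to first order.

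On a simply connected manifold, such a perturbation has the form $LX$ with $X$ smooth [24]. The proof integrates a flat connection on pairs $(X,\nabla_{[a}X_{b]})$, and it applies unchanged to the complex metric $g_0$.

Write $X=Nn+\xi$ on $\partial M$. The boundary conditions say that $\xi$ is conformal Killing and that

$$(\Delta+3a^{-2})N+i(6HN+2\operatorname{div}\xi)=0.$$

Here $\operatorname{div}\xi$ is a spherical harmonic of degree one. In degree $\ell\neq1$, the coefficient of $N$ has nonzero real part $(3-\ell(\ell+2))/a^2$. Hence $N$ has degree one and $\operatorname{div}\xi=-3HN$, so $\xi-a^2H\nabla N$ is a Killing field of the sphere.

These are precisely the boundary values of the ten de Sitter Killing fields, which are smooth on $M$. After subtracting one of them, $X|_{\partial M}=0$. Then $WLX=0$ gives $X=0$.

*The nonlinear family.* The linearization is thus an isomorphism. The implicit function theorem gives a locally unique solution $g(y,w)$ of (25), holomorphic and equivariant. It is smooth when $y,w$ are smooth, by elliptic regularity. Every Einstein metric $g$ near $g_0$ arises in this way, with $y=y(g)$ and $w=W(g-g_0)$.

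For smooth $y,w$, the boundary data and the volume do not depend on $w$. To see this, given $\dot w$, solve $W\mathcal L_Xg=\dot w$ with $X|_{\partial M}=0$. The variation $\mathcal L_Xg$ solves the linearized Einstein equation and leaves $h$, $K$ and the volume fixed. By uniqueness for the linearization of (25), it equals $\partial_wg\cdot\dot w$.

Finally, write the triad as $(h_0^{-1}h)^{1/2}e_0$ rotated by a small complex angle $\theta\in H^{s+1}$, and put $x=(y,\theta)$. This parametrizes the boundary data of all fillings near $(g_0,e_0)$. We check the four conditions.

**(a)** The constraints are the Gauss–Codazzi equations, and $x$ is a pointwise function of $(e,K)$.

**(b)** Extend $Nn+\xi$ to a vector field $X$ on $M$. Then $\mathcal L_Xg$ solves the linearized Einstein equation, so it is a directional derivative of $g(y,w)$. Independence of $w$ shows that its boundary data are tangent to the family. Rotations are supplied by $\theta$.

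**(c)** The scalar curvature is $12$ along the family. The first variation of the Einstein–Hilbert integral $\int_M(\mathrm{Scal}-6)\,\mathrm{vol}_g$ therefore reads

$$6\,\delta\!\operatorname{Vol}=-\int_{\partial M}\big(2\,\delta\operatorname{tr}\mathrm{II}+\mathrm{II}^{ab}\delta h_{ab}\big)\mathrm{vol}_h=2i\int\Sigma\cdot\delta K.$$

By (21), this is (4) for $S_{NB}$.

**(d)** Take $I\tau$ to have $y=(\tau,0)$ and $\theta=0$. By equivariance, the linearized solution for a mode $\nu$ lies in that graviton representation. As shown above, it is a multiple of $u_{|\nu|}$, so $\rho_\nu=\rho(|\nu|)$.

This completes the proof of Theorem 2.

### A.5 The self-dual family

Let $x\in H^{s+2}$ be the difference between $A_+$ and its de Sitter value. Define $e$ by $\Sigma=-F[A_+]$, and put $K=-i(A_+-\Gamma[e])$. This map is holomorphic and equivariant into $H^{s+1}\times H^s$. It parametrizes all solutions of $F[A_+]=-\Sigma$ near the background.

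**(a)** The Bianchi identity gives $0=D_{A_+}\Sigma=iK\times\Sigma$, so $K$ is symmetric. Equation (2) with $\beta$ replaced by $i$ then gives $\mathcal E+i\mathcal B=0$. The antisymmetric part and trace of this equation are the other two constraints. The operator $\chi$ is $\Gamma[e]+iK$ minus its background value.

**(b)** Rotations and spatial diffeomorphisms preserve $F[A_+]=-\Sigma$. For a lapse, (19) gives $\delta A_+=iD_{A_+}\nabla N+iNe$. Since $\Sigma\times\nabla N=dN\wedge e$,

$$\delta F[A_+]=-i\Sigma\times\nabla N+i\,dN\wedge e-NK\times e=-NK\times e=-\delta\Sigma.$$

**(c)** By (21), $\delta Y[A_+]=-2\int\Sigma\cdot\delta A_+=-\frac{2i}\beta\int\Sigma\cdot\delta A$. This is (4) for $S_K$.

**(d)** In the mode $\nu$, the equation $\delta F[A_+]=-\delta\Sigma$ reads $a^{-1}(\nu-i\tan\eta_0)\,\delta A_+=\tau/2$. This defines a bounded map $I$ from $H^{s+1}$ to $H^{s+2}$. Writing $\delta A_+=(\nu+i\rho_\nu)\tau/2a$, we get

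$$(\nu-i\tan\eta_0)(\nu+i\rho_\nu)=\sec^2\eta_0.$$

Its solution is $\rho_\nu=\rho(\nu)$.

The proposition now gives Theorem 3.
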